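# Metastability of soft-committee machines at finite training temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study off-line learning in sigmoidal soft-committee machines with $N$ inputs and a large but finite number $K$ of hidden units. Rigorous bounds on the quenched free energy of site-symmetric students are derived for any finite inverse temperature $\beta$, without a high-temperature, annealed or replica approximation. The specialization transition is first order at every such temperature and requires $P\asymp NK/\beta$ examples. The unspecialized state remains metastable up to $P\asymp NK^2/\beta+NK^3$, and we prove this scaling from both sides. The known limit of metastability, $P=4\pi NK^2/\beta$, is recovered for $\beta K\to0$. At fixed temperature it is too small by a factor of order $K$, because the unspecialized network freezes.

&nbsp;

Training a layered network on a fixed set of examples can be described by a Gibbs ensemble, in which the training error is the energy and the data are quenched disorder [1,2]. In a soft-committee machine, good generalization requires the hidden units to specialize. Configurations in which they all perform the same task cause the plateaus of on-line learning [3] and reappear off-line as minima of the free energy.

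Biehl, Schlösser and Ahr [4] analysed these minima in the limit $\beta\to0$, for site-symmetric order parameters. For large $K$ they found a first order transition at $P\propto NK/\beta$ and an unspecialized state which survives until $P=4\pi NK^2/\beta$. This value is restated in [5], and other activation functions are treated in the same limit in [5,6].

Finite temperatures have been studied within the replica symmetric ansatz, for large $K$ and $P\propto NK$ [7–9]. Closest to the present work is that of Ahr, Biehl and Urbanczik [7]. They observed that the unspecialized solution freezes as the training set grows, and noted that replica symmetry may fail there. On their scale of $P$ the solution never loses its stability, so the point at which it does was left undetermined. The results of [10,11] concern Bayes-optimal inference, which is a different ensemble.

In this Letter we prove that the first order transition of large machines persists at every finite $\beta$, and that the unspecialized state becomes unstable at

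$$P_d\asymp NK^2/\beta+NK^3 .$$

Here $\asymp$ means equality up to constant factors. The second term arises from fluctuations of the training set, which the limit $\beta\to0$ removes. That glassy minima can resist a signal is known from spiked tensor models [12], where free energy wells have also been studied rigorously [13]. Our argument needs no information on the structure of the glassy phase.

The student and the teacher are $K\times N$ matrices $J$ and $B$ with rows of unit length, and $BB^T=I$. An input $\xi$ has independent standard Gaussian components and produces the fields $x=J\xi$ and $y=B\xi$. The output, the label and the loss are

$$\sigma(x)=\frac1{\sqrt K}\sum_{i=1}^K g(x_i),\qquad \tau=\sigma(y),\qquad \ell=\tfrac12r^2\quad\text{with}\quad r=\sigma(x)-\tau. \tag{1}$$

The energy $H$ is the sum of $\ell$ over $P=\alpha NK$ independent examples. The parameter called $\alpha$ in [4] is our $\beta\alpha$.

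We take $g$ to be odd, with $g'$ a Schwartz function. For standard Gaussians $z,z'$ with correlation $s$, the Hermite expansion gives

$$\kappa(s)=\mathbb E\,g(z)g(z')=\sum_{k\ \rm odd}\kappa_ks^k,\qquad \kappa_k\ge0 .$$

We assume $\kappa_1,\kappa_3>0$ and write $h(s)=\kappa(s)-\kappa_1s$. This covers $\tanh x$ as well as $\mathrm{erf}(x/\sqrt2)$. For the latter, $\kappa(s)=(2/\pi)\arcsin(s/2)$ and $6\kappa_3=1/(4\pi)$.

Let $\mathbf e=(1,\dots,1)^T/\sqrt K$ and $\Pi=I-\mathbf e\mathbf e^T$. As in [4,7], we consider the site-symmetric overlaps

$$R=JB^T=p\,\mathbf e\mathbf e^T+\Delta\Pi,\qquad Q=JJ^T=(p^2+v)\,\mathbf e\mathbf e^T+u\Pi . \tag{2}$$

The specialization is $\Delta=R_{11}-R_{12}$, and normalization fixes $u=(K-p^2-v)/(K-1)$. The order parameters range over $v>0$, $p^2+v\le4$ and $\Delta^2<u$. The second condition is the usual scaling $Q_{12}=O(1/K)$ and implies $u=1+O(1/K)$.

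For given order parameters the student fields are

$$x=p\,\mathbf e\mathbf e^Ty+\Delta\Pi y+V_\Delta^{1/2}\,U\zeta,\qquad V_\Delta=v\,\mathbf e\mathbf e^T+(u-\Delta^2)\Pi . \tag{3}$$

Here $\zeta\in\mathbb R^{N-K}$ is the part of $\xi$ orthogonal to the teacher, and $U$ is a $K\times(N-K)$ matrix with orthonormal rows. Under the uniform measure on the student vectors, $U$ is uniformly distributed and independent of the overlaps, whose density is proportional to $\det(Q-RR^T)^{(N-2K-1)/2}$. The quenched free energy, in units of $N/\beta$, is therefore

$$f(\Delta,p,v)=-\tfrac12\ln\det V_\Delta-\frac1N\,\mathbb E\ln\int dU\,e^{-\beta H}. \tag{4}$$

Throughout, $0<\beta\le\beta_0$ for an arbitrary fixed $\beta_0$. The positive constants $c,C$ depend only on $g$ and $\beta_0$ and may change from line to line. Constants $C_*$ may also depend on $K$ and $\alpha$, but not on $N$. We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_m$ for the Euclidean, operator, Frobenius and $L^m$ norms. Boundedness of $g,g'$ and the standard bound on the norm of a Gaussian matrix give

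$$|\nabla_x\ell|\le C_*,\qquad \mathbb E\sup_U\sum_{\mu=1}^P|U\zeta^\mu|^2\le C_*N. \tag{5}$$

Hence the last term of (4) is bounded and equicontinuous in the order parameters. We let $N\to\infty$ at fixed $K$, along any subsequence on which this term converges uniformly. All results hold for every such limit.

The generalization error $\varepsilon_g=\mathbb E\ell$ does not depend on $U$:

$$\begin{aligned}\varepsilon_g&=\frac{\kappa(1)}2+\frac1{2K}\sum_{i,j}\big[\kappa(Q_{ij})-2\kappa(R_{ij})\big]\\&=\frac{\kappa_1}2\big[(1-p)^2+v\big]+h(1)-h(R_{11})+O(K^{-2}),\end{aligned} \tag{6}$$

where $R_{11}=\Delta+O(1/K)$. By *the unspecialized state* we mean any minimizer of $f$ subject to $\Delta=0$. Put

$$b=\beta\sqrt\alpha,\qquad \lambda=\max\{1,\min(b,K)\}.$$

**Theorem.** *There are positive constants $c_0,C_0,K_0$, depending only on $g$ and $\beta_0$, such that the following holds for $K\ge K_0$ and $0<\beta\le\beta_0$.*

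*(i) Every global minimum of $f$ has $\Delta=0$ if $\beta\alpha\le c_0$, and $\Delta\ge1/2$ if $\beta\alpha\ge C_0$. For no $\alpha$ does a global minimum have $0<|\Delta|<c_0$.*

*(ii) For $C_0/\beta\le\alpha\le c_0(K/\beta+K^2)$ the unspecialized state is a local minimum. Every path in $(\Delta,p,v)$ from it to a global minimum crosses a barrier of height at least $c_0K\lambda^3/(\beta\alpha)^2$.*

*(iii) For $\alpha\ge C_0(K/\beta+K^2)$ it is not a local minimum.*

*(iv) If $K\to\infty$ and $\beta K\to0$, the change of stability occurs at $\alpha=(1+o(1))K/(6\kappa_3\beta)$.*

The theorem rests on two bounds for the cost of specialization at fixed $p$ and $v$. For all $\alpha$ and $\Delta$ we will show that

$$f(\Delta)-f(0)\ge\frac{K-1}2\Delta^2\left[\frac{\max\{1,c\lambda\}}u-\beta\alpha\,\kappa''\!\Big(\frac pK\Big)-C\frac{\beta^2\alpha}K-C\beta\alpha|\Delta|\right], \tag{7}$$

and for $\alpha\ge1$, $|\Delta|\le1/2$ that

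$$f(\Delta)-f(0)\le\frac{K-1}2\Delta^2\left[\frac1u+Cb-\beta\alpha\,\kappa''\!\Big(\frac pK\Big)+C\frac{\beta\alpha}{K^2}\right]+C_*|\Delta|^3 . \tag{8}$$

At high temperature, the entropic stiffness $1/u$ competes with the signal $\beta\alpha\kappa''(p/K)\approx6\kappa_3p\,\beta\alpha/K$. The quenched disorder supplies an additional stiffness of order $b$. The signal overcomes it only when $\alpha\asymp K^2$.

We begin with some moment estimates. Let $\psi$ be odd with $\psi'$ and $\psi''$ bounded, and set $F_J=K^{-1/2}\sum_i\psi((J\xi)_i)$. Let $J,J'$ have unit rows and operator norm at most 2, and put $D=J-J'$. Then, for $m\ge2$,

$$\|F_J\|_m\le C\sqrt m,\qquad \|F_J-F_{J'}\|_m\le C\sqrt m\,\|D\|, \tag{9}$$

$$\|F_J-F_{J'}\|_8\le C\big(|D^T\mathbf e|+\|D\|_F/\sqrt K\big). \tag{10}$$

To see this, use the Gaussian Poincaré inequality $\|F-\mathbb EF\|_m\le C\sqrt m\,\big\||\nabla F|\big\|_m$ [14]. We have $\mathbb EF_J=0$, $|\nabla F_J|\le C$ and

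$$|\nabla(F_J-F_{J'})|\le K^{-1/2}\big(|D^T\psi'(J\xi)|+C|D\xi|\big),\qquad \big\||D\xi|\big\|_m\le\|D\|_F+C\sqrt m\,\|D\| .$$

This gives the first bound in (9), and the second one for $m\le K$. For $m>K$ use $|F_J-F_{J'}|\le C|D\xi|$ instead. For (10), split the vector $\psi'(J\xi)$ into its mean, which is a bounded multiple of $\sqrt K\mathbf e$, and its fluctuation. The scalar product of the fluctuation with a fixed vector $w$ has $L^8$ norm at most $C|w|$. Applying this to each column of $D$ proves (10).

Next, suppose that a function $G_U$ of a single example is continuous in $U$ and satisfies $\|G_U\|_m\le Cm$ and $\|G_U-G_{U'}\|_m\le Cm\|U-U'\|$ for all $m\ge2$. Then, for $\alpha\ge1$,

$$\mathbb E\sup_U\Big|\frac1P\sum_\mu G_U(\xi^\mu)-\mathbb EG_U\Big|\le\frac C{\sqrt\alpha}. \tag{11}$$

This follows by chaining [15]. The matrices $U$ have a $2^{-k}$-net in operator norm with at most $e^{C(k+1)NK}$ points. By Bernstein's inequality, level $k$ contributes at most $C2^{-k}\big[\sqrt{(k+1)/\alpha}+(k+1)/\alpha\big]$, and we sum over $k$. By (9), the bound applies to $\ell$ itself, so that

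$$f=\beta\alpha K\big[\varepsilon_g+O(\alpha^{-1/2})\big]-\tfrac12\ln\det V_\Delta\qquad(\alpha\ge1). \tag{12}$$

We can now prove the upper bound (8). Permute the components of $y^\mu$ at random, independently for each example. This leaves the law of the data invariant and changes neither $\mathbf e\cdot y^\mu$ nor $\tau^\mu$. Since $\ln\int e^{-\beta H}$ is convex in $H$, replacing $\ell$ by its permutation average $\bar\ell$ can only increase $f$. At $\Delta=0$ it has no effect.

The permutation average of $\Pi y$ vanishes, and that of $\Pi yy^T\Pi$ is $\rho\,\Pi$ with $\rho=|\Pi y|^2/(K-1)$. Expand $\ell$ first in the change of the last term of (3), and then in $\Delta\Pi y$. This yields $\bar\ell_\Delta=\ell_0+\Delta^2G$, up to a remainder of modulus at most $C_*|\Delta|^3(1+|y|^3+|U\zeta|^2)$. With $x$ taken at $\Delta=0$,

$$G=\frac\rho2\Big[|\Pi\nabla\sigma(x)|^2+r\,\omega(x)\Big]-\frac r{2u}\,\Pi x\cdot\nabla\sigma(x), \tag{13}$$

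$$\omega(x)=\mathrm{Tr}\,\Pi\nabla^2\sigma(x)=\frac{K-1}{K^{3/2}}\sum_ig''(x_i).$$

The remainder is controlled by (5). Expanding the first line of (6) in $\Delta$ shows that $\mathbb EG=-(K-1)\kappa''(p/K)/(2K)$.

The bracket in (13) is bounded by $CK$. Replacing $\rho$ by $\min(\rho,2)$ therefore costs at most $CK\,\mathbb E(\rho-2)_+\le C/K^2$ per example, uniformly in $U$.

The truncated $G$ satisfies the hypotheses of (11). Indeed, each of its terms contains at most two factors covered by (9), namely $r$ and a sum with $\psi(x)=g''(x)$, $xg'(x)$ or $x$. The other factors which depend on $U$ are $K^{-1}\sum_ig'(x_i)$ and $K^{-1}\sum_ig'(x_i)^2$. They are bounded, and their increments have $L^m$ norm at most $C(1+\sqrt{m/K})\|U-U'\|$. For $m>K$ the extra factor is compensated by $|r|\le C\sqrt K$.

Consequently $\mathbb E\sup_UP^{-1}\sum_\mu G^\mu\le\mathbb EG+C/\sqrt\alpha+C/K^2$. Multiplying by $\beta\alpha K\Delta^2$ and adding the entropy difference $-\frac{K-1}2\ln(1-\Delta^2/u)$ gives (8).

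The lower bound (7) requires three steps. First we isolate the signal. Let $\tilde f(\Delta)$ be defined by (4), but with $\Delta\Pi y$ in (3) replaced by $\Delta\Pi y'$, where $y'$ is an independent copy of $y$. The student now specializes along directions which are irrelevant to the rule. We claim that

$$f(\Delta)\ge\tilde f(\Delta)-\frac{K-1}2\Delta^2\left[\beta\alpha\,\kappa''\!\Big(\frac pK\Big)+C\frac{\beta^2\alpha}K+C\beta\alpha|\Delta|\right]. \tag{14}$$

Following Lindeberg's method, we make the replacement for one example at a time. Let $\nu$ be the Gibbs measure on $U$ generated by the other examples, and define

$$\Lambda(w,t)=\ln\int d\nu(U)\exp\Big(-\frac\beta2\big[\sigma(p\,\mathbf e\mathbf e^Ty+V_\Delta^{1/2}U\zeta+w)-t\big]^2\Big),$$

$$\Phi(s)=\mathbb E\,\Lambda\Big(\Delta\Pi\big(sy+\sqrt{1-s^2}\,y'\big),\ \sigma(y)\Big).$$

The replacement lowers $\mathbb E\ln\int e^{-\beta H}$ by $\Phi(1)-\Phi(0)$. Gaussian integration by parts [16] gives

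$$\Phi^{(k)}(s)=\Delta^k\,\mathbb E\big[(\nabla_w\cdot\Pi\nabla_y)^k\Lambda(w,\sigma(y))\big], \tag{15}$$

where $\Pi\nabla_y$ acts only on the second argument.

Let $\langle\cdot\rangle_\gamma$ be the average over $\nu$ tilted by $e^{-\gamma\ell}$, for $0\le\gamma\le\beta$. The tilt is a decreasing function of $|r|$, so it can only lower the moments of $|r|$. The untilted moments are bounded in expectation by (9).

The derivative tensors of $\sigma$ of orders one to three are diagonal with entries $O(K^{-1/2})$, so their Frobenius norms are bounded. The derivatives of $\beta\ell$ with respect to $(w,t)$ which enter (15) thus have Frobenius norm at most $C\beta(1+|r|)$. Those of $\Lambda$ are sums of their joint cumulants under $\langle\cdot\rangle_\beta$. In (15) these are fully contracted with products of derivatives of $\sigma(y)$. The Cauchy–Schwarz inequality gives $|\Phi'''(s)|\le C\beta|\Delta|^3$.

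At $s=0$ the derivatives of $\Lambda$ depend on $y$ only through $\mathbf e\cdot y$ and $\tau$. We may therefore average the derivatives of $\sigma(y)$ over permutations. The result is $\Phi'(0)=0$ and

$$\Phi''(0)=\frac{\Delta^2}{K-1}\,\mathbb E\Big[L'(\tau)\,\omega(y)+L''(\tau)\,|\Pi\nabla\sigma(y)|^2\Big],\qquad L(t)=\mathrm{Tr}\,\Pi\nabla_w^2\Lambda(w,t).$$

The first cumulant contributes $\beta\langle\omega(x)\rangle_\beta$ to $L'$ and nothing to $L''$. The higher cumulants are bounded by $C\beta^2\langle1+r^8\rangle_\beta^{1/2}\langle1+\omega(x)^2\rangle_\beta^{1/2}$.

The relative entropy of the tilted measure with respect to $\nu$ is at most $\gamma\langle\ell\rangle_0$. The Gibbs variational principle then gives

$$c\langle\omega^2\rangle_\gamma\le\ln\langle e^{c\omega^2}\rangle_0+\gamma\langle\ell\rangle_0,$$

and (9) implies $\mathbb E\langle\omega^2\rangle_\gamma\le C$. This controls the higher cumulants. It also controls the difference $\langle\omega\rangle_\beta-\langle\omega\rangle_0=-\int_0^\beta\mathrm{Cov}_\gamma(\omega,\ell)\,d\gamma$, so that

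$$\Phi''(0)=\frac{\Delta^2}{K-1}\big[\beta\,\mathbb E\,\omega(x)\omega(y)+O(\beta^2)\big].$$

At $s=0$ all covariances $\mathbb Ex_iy_j$ equal $p/K$, whence $\mathbb E\,\omega(x)\omega(y)=(K-1)^2\kappa''(p/K)/K$. Taylor's formula for $\Phi$, summed over the $P$ examples, proves (14).

In the second step we bound $\tilde f$ in terms of a susceptibility. Consider an unspecialized student with fields $x=p\,\mathbf e\mathbf e^Ty+V_0^{1/2}\Omega\eta$. Here $\eta=(y',\zeta)\in\mathbb R^N$, and $\Omega$ is a $K\times N$ matrix with orthonormal rows. We couple it to an independent $K\times N$ matrix $\Gamma$ of standard Gaussians:

$$\Psi(\epsilon)=\frac1N\,\mathbb E\ln\int d\Omega\,\exp\big(-\beta H+\epsilon\sqrt N\,\mathrm{Tr}\,\Pi\Omega\Gamma^T\big).$$

Write $\Omega=(A,(I-AA^T)^{1/2}U)$. The $K\times K$ block $A$ is independent of $U$ and has a density proportional to $\det(I-AA^T)^{(N-2K-1)/2}$. The $\eta^\mu$ are isotropic, so we may rotate $\Gamma$ into $((\Gamma\Gamma^T)^{1/2},0)$. Since $\Gamma\Gamma^T/N\to I$, the field term becomes $\epsilon N\,\mathrm{Tr}\,\Pi A+o(N)$.

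At $A=a\Pi$ with $a=\Delta/\sqrt u$, the fields $x$ are exactly those which define $\tilde f(\Delta)$. We restrict the integral to a small neighbourhood of this point and use (5). Letting $N\to\infty$ and then shrinking the neighbourhood, we find

$$\Psi(\epsilon)\ge(K-1)\epsilon a-\tilde f(\Delta)-\tfrac12\ln\det V_0-o(1).$$

At $\epsilon=0$, isotropy gives $\mathbb E\langle\|A\|_F^2\rangle=K^2/N$, where $\langle\cdot\rangle$ now denotes the Gibbs average over $\Omega$. By Jensen's inequality and (5), setting $A=0$ in $H$ lowers $\Psi(0)$ by at most $C_*/\sqrt N$. Thus $\Psi(0)\le-f(0)-\frac12\ln\det V_0+o(1)$, and

$$\tilde f(\Delta)-f(0)\ge(K-1)\epsilon a-[\Psi(\epsilon)-\Psi(0)]-o(1). \tag{16}$$

Integration by parts in $\Gamma$ yields

$$\Psi'(\epsilon)=\epsilon\,\mathbb E\big\langle\mathrm{Tr}\,\Pi(I-q)\big\rangle,\qquad q=\Omega^1(\Omega^2)^T, \tag{17}$$

where $\Omega^1,\Omega^2$ are independent samples from the Gibbs measure. The average in (17) is at most $K-1$, because $\langle\mathrm{Tr}\,\Pi q\rangle=\|\langle\Pi\Omega\rangle\|_F^2\ge0$. It is also at most $K\,\mathbb E\langle d\rangle$, where

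$$d=\frac1K\mathrm{Tr}(I-q)=\frac1{2K}\|\Omega^1-\Omega^2\|_F^2 .$$

The third step shows that the network freezes, in the sense that $\mathbb E\langle d\rangle$ is small. We must first prevent the two samples from differing by a permutation of hidden units.

For this we use Talagrand's positivity principle, in the form proved by Panchenko [17, Theorem 1]. For every $\delta>0$ there is a random function $\phi$ on the unit sphere of $\mathbb R^N$ with the following property. If any probability measure on the sphere is tilted by $e^\phi$, two independent samples satisfy $z^1\cdot z^2\le-\delta$ with average probability at most $\delta$. Conditionally on auxiliary variables, $\phi$ is centred Gaussian, with a variance bounded in terms of $\delta$ alone.

For each pair $i<j$ we add an independent such function of $z=(\Omega_i-\Omega_j)/\sqrt2$ to the exponent, with $\delta=K^{-3}$. This changes $\Psi$ by at most $C_*/N$ and preserves (17). Applying the principle to each pair, conditionally on all other randomness, we obtain

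$$q_{ii}+q_{jj}-q_{ij}-q_{ji}\ge-\tfrac1{10}\qquad\text{for all }i\ne j, \tag{18}$$

except with average probability $1/K$.

We next show that a fresh example distinguishes any two configurations which obey (18) and $d\ge C/K$:

$$\mathbb E\big[(\ell^1-\ell^2)^2e^{-\beta_0(\ell^1+\ell^2)}\big]\ge c\,d . \tag{19}$$

Here superscripts label the two configurations. Let $J^1,J^2$ be their weight matrices, $D=J^1-J^2$, and $X=\sigma(x^1)-\sigma(x^2)$. Each Hermite order contributes a nonnegative amount to $\mathbb EX^2$. Keeping orders one and three,

$$\mathbb EX^2\ge\kappa_1|D^T\mathbf e|^2+\frac{2\kappa_3}K\sum_{i,j}\big(Q_{ij}^3-\widehat Q_{ij}^{\,3}\big),\qquad \widehat Q=p^2\mathbf e\mathbf e^T+V_0^{1/2}qV_0^{1/2}.$$

We have $\widehat Q=uq+M$, where $M=w_1\mathbf e^T+\mathbf ew_2^T$ with $|w_1|,|w_2|\le C$. The rows and columns of $q$ have length at most one. Hence $\sum|M_{ij}|q_{ij}^2\le C$ and $\sum M_{ij}^2\le C$, which gives $\sum\widehat Q_{ij}^{\,3}=\sum q_{ij}^3+O(1)$. The case $q=I$ gives $\sum Q_{ij}^3=K+O(1)$. With $\delta_i=1-\sum_jq_{ij}^3\ge0$ it follows that

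$$\mathbb EX^2\ge\kappa_1|D^T\mathbf e|^2+\frac{2\kappa_3}K\sum_i\delta_i-\frac CK . \tag{20}$$

Call row $i$ good if $\delta_i\le1/50$. A good row contains an entry $q_{ij}\ge1-\delta_i$, and all other entries of row $i$ and of column $j$ have modulus below $0.2$. If $j=i$, then $1-q_{ii}\le\delta_i$. If $j\neq i$, then (18) forces $q_{ji}\le0.1+0.4-0.98<-0.2$, so row $j$ is not good.

Different good rows have different $j$, and at most $50\sum_i\delta_i$ rows are not good. Since $1-q_{ii}\le2$ for every row, $Kd\le201\sum_i\delta_i$. Set $S^2=|D^T\mathbf e|^2+d$. For $d\ge C/K$ with $C$ large enough, (20) and (10) now give

$$cS\le\|X\|_2\le\|X\|_8\le CS .$$

To pass from outputs to losses, write $\ell^1-\ell^2=X(\bar\sigma-\tau)$, where $\bar\sigma$ is the mean of the two outputs. Decompose $\tau=(\mathbb Eg')\,\mathbf e\cdot y+T(y)$, and let $\hat y$ be obtained from $y$ by resampling its component along $\mathbf e$. Then $T(\hat y)$ is centred, has variance $h(1)>0$, and is independent of $(X,\bar\sigma,\mathbf e\cdot y)$. Moreover,

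$$\|T(y)-T(\hat y)\|_2^2=2\big[h(1)-h(1-1/K)-(K-1)h(-1/K)\big]=O(1/K).$$

Interpolation with the $L^8$ bound from (9) shows that the $L^4$ norm of this difference is $O(K^{-1/6})$. For large $K$ we conclude that

$$\|\ell^1-\ell^2\|_2\ge\sqrt{h(1)}\,\|X\|_2-CK^{-1/6}\|X\|_4\ge cS,\qquad \|\ell^1-\ell^2\|_4\le CS .$$

By the Cauchy–Schwarz and Markov inequalities, the event $\ell^1+\ell^2>t$ contributes at most $CS^2/\sqrt t$ to $\mathbb E(\ell^1-\ell^2)^2$. Choosing a large constant for $t$ proves (19).

Now let $\alpha\ge1$ and add one example to the training set. Denote its loss by $\ell$ and the new Gibbs average by $\langle\cdot\rangle_+$. Before the addition, $\mathbb E\langle\ell\rangle=\varepsilon_g$. Afterwards the $P+1$ examples are exchangeable, so (11) gives $\mathbb E\langle\ell\rangle_+\ge\varepsilon_g-C/\sqrt\alpha$. On the other hand,

$$\langle\ell\rangle-\langle\ell\rangle_+=\frac{\big\langle(\ell^1-\ell^2)(e^{-\beta\ell^2}-e^{-\beta\ell^1})\big\rangle}{2\langle e^{-\beta\ell}\rangle}\ge\frac\beta2\Big\langle(\ell^1-\ell^2)^2e^{-\beta_0(\ell^1+\ell^2)}\Big\rangle .$$

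Together with (18) and (19) this proves, for every $\epsilon$,

$$\mathbb E\langle d\rangle\le\frac C{\beta\sqrt\alpha}+\frac CK . \tag{21}$$

This is the counterpart of a familiar spin glass argument, in which a bound on the ground state energy forces overlaps towards one at low temperature.

The average in (17) is thus at most $(K-1)\chi$, with $1/\chi=\max\{1,c\lambda\}$. For $\alpha<1$ the trivial bound $K-1$ suffices, since then $b\le\beta_0$. Choosing $\epsilon=a/\chi$ in (16) gives

$$\tilde f(\Delta)-f(0)\ge\frac{(K-1)\Delta^2}{2u\chi}-o(1).$$

Combined with (14), this proves (7).

It remains to work out the regimes of the theorem, beginning with $P\asymp NK/\beta$. Since $|\kappa''(p/K)|\le C/K$, the bracket in (7) is at least

$$c\lambda-C\beta\alpha\big(1/K+|\Delta|\big). \tag{22}$$

For small $\beta\alpha$ this is positive for all admissible $\Delta$, so every global minimum is unspecialized.

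For large $\beta\alpha$, the value of $\alpha\ge\beta\alpha/\beta_0$ is large as well, and we use (6) and (12). The term $-\frac12\ln\det V_\Delta$ is always at least $-C$, and it is at most $CK$ at $(\Delta,p,v)=(3/4,1,1/K)$. The free energy of any point with $\Delta<1/2$ exceeds that of this point by at least

$$\beta\alpha K\big[h(3/4)-h(1/2)-C/K-C/\sqrt\alpha\big]-CK ,$$

which is positive for $\beta\alpha\ge C_0$. In the remaining range $\beta\alpha\le C_0$, expression (22) is positive for $|\Delta|<c_0$ once $K$ is large. This proves (i): the equilibrium specialization jumps by an amount which does not vanish with growing $K$.

To locate the unspecialized state for $\beta\alpha\ge C_0$, we compare it with the point $(0,1,1/K)$. Equations (6) and (12) give

$$(1-p)^2+v\le C\big(\alpha^{-1/2}+K^{-1}\ln K\big). \tag{23}$$

In particular $p\ge1/2$, and the constraint $p^2+v\le4$ is inactive. The generalization error is close to the plateau value $h(1)$, which is $1/3-1/\pi$ for the error function.

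Suppose that $\alpha\le c_0(K/\beta+K^2)$. If $\alpha\le2c_0K/\beta$, then $\beta\alpha/K\le2c_0$. Otherwise $\alpha\le2c_0K^2$, and $\beta\alpha/K\le\min(\sqrt{2c_0}\,b,\,2c_0\beta_0K)$. In both cases $\beta\alpha/K$ is a small multiple of $\lambda$ when $c_0$ is small. By (22),

$$f(\Delta,p,v)\ge f(0,p,v)+cK\lambda\Delta^2\qquad\text{for }|\Delta|\le\Delta_b=\frac{c\lambda}{\beta\alpha},$$

simultaneously for all $p$ and $v$. We may take $\Delta_b<1/2$, since $\lambda\le\beta\alpha$. Every path to a global minimum has to pass through $\Delta=\Delta_b$, and (ii) follows.

Conversely, $p\ge1/2$ implies $\kappa''(p/K)\ge3\kappa_3/K$. The bracket in (8) is then at most

$$2-\frac{\beta\alpha}K\Big(3\kappa_3-\frac{CK}{\sqrt\alpha}-\frac CK\Big).$$

This is negative for $\alpha\ge C_0(K/\beta+K^2)$. An arbitrarily small specialization then lowers $f$, which proves (iii).

Finally, let $K\to\infty$ with $\beta K\to0$ and $\beta\alpha\ge C_0$, and put $\theta=6\kappa_3\beta\alpha/K$. Small $\theta$ is covered by (ii). Otherwise $\alpha\to\infty$, so $p\to1$ by (23) and $\beta\alpha\kappa''(p/K)=\theta(1+o(1))$. The terms $\beta^2\alpha/K$ and $\beta\alpha/K^2$ are $o(\theta)$, and $b=o(\sqrt\theta)$. At $\Delta=0$ the bracket in (7) is therefore at least $1-\theta-o(1+\theta)$, and that in (8) is at most $1-\theta+o(1+\theta)$. Stability changes at $\theta=1+o(1)$, which is (iv). For the error function this is the value $P=4\pi NK^2/\beta$ of [4].

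In summary, large soft-committee machines specialize discontinuously at $P\asymp NK/\beta$ at every finite training temperature, and the unspecialized state is metastable up to $P\asymp NK^2/\beta+NK^3$. The high temperature result for this limit is asymptotically exact when $\beta K\to0$. It is too small by a diverging factor when $\beta K\to\infty$ with $\beta$ bounded. The proofs hold whether or not replica symmetry is broken.

The prefactor of $NK^3$ remains open and presumably requires a solution of the glassy phase. Our constants are not optimized, and those of the lower bound deteriorate as $\beta_0\to\infty$, so training at exactly zero temperature is not covered. As in [4,7], minima and barriers refer to the site-symmetric order parameters. A bound on the escape time of a training algorithm would in addition require control of configurations in which individual hidden units leave the symmetric state.
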